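\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Xin}{X_{\mathrm{in}}}
\newcommand{\pt}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}
\newtheorem*{question}{Question}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title[The asymptotic rank of Worm domains]{The asymptotic rank of a Worm domain is one plus the rank of its periods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32F45; Secondary 32T20, 53C23}

\begin{document}

\begin{abstract}
We compute the asymptotic rank of the Kobayashi distance of every Worm domain, and we show that a Euclidean half-space of that dimension embeds quasi-isometrically exactly when a Diophantine condition holds. In particular, every Euclidean space embeds quasi-isometrically in some smoothly bounded pseudoconvex domain of $\C^2$.
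\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How the boundary of a domain shapes the large-scale geometry of its Kobayashi distance is a basic problem in several complex variables. Most of what is known concerns Gromov hyperbolicity of smoothly bounded domains.

Hyperbolicity was established by Balogh--Bonk \cite{BB} in the strongly pseudoconvex case, by Zimmer \cite{Z1} in the convex finite type case, and by Fiacchi \cite{Fi} for pseudoconvex domains of finite type in $\C^2$. See also Sarkar \cite{Sa} for $\C$-convex domains, and Lou--Qiao--Wang--Zhong \cite{LQWZ} for the dependence of local hyperbolicity constants on the type. It fails for convex and $\C$-convex domains whose boundary contains an analytic disc (Gaussier--Seshadri \cite{GS}, Zimmer \cite{Z2}), and for a finite type domain in $\C^3$ found by Edigarian \cite{Ed}. The work closest to ours is that of Arosio--Dall'Ara--Fiacchi \cite{ADF}. They introduced a class of {\sl Worms}, containing the domains of Diederich--Forn\ae ss \cite{DF}, and proved that no Worm is Gromov hyperbolic.

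The failure of hyperbolicity can be measured by the {\sl asymptotic rank} \cite{Gr,We}, the largest dimension of a cube in an asymptotic cone. It is at most $1$ for a hyperbolic space. For a bounded symmetric domain it is the usual rank, and so it does not exceed the complex dimension. The argument of \cite{ADF} finds fat triangles in a scaling limit of the Worm, and it leaves the following question unanswered.

\begin{question}
What is the asymptotic rank of a Worm? Does a Worm contain unbounded quasi-flats, and of which dimension?
\end{question}

The answer is arithmetic. The boundary of a Worm contains finitely many bordered Riemann surfaces. On each of them the periods of the harmonic conjugate of the angle function form a subgroup $\Gamma\subset\R$, isomorphic to some $\Z^j$. The {\sl period rank} of the Worm is the largest such $j$. It is always positive, and it equals $1$ for the Diederich--Forn\ae ss domains. We call $\Gamma$ {\sl weakly Diophantine} if its nonzero elements are at most exponentially small in their word length (Definition \ref{def:periods}).

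\begin{thm}\label{main}
Let $W$ be a Worm of period rank $r$, with its Kobayashi distance.
\begin{enumerate}
\item The Euclidean half-plane embeds quasi-isometrically in $W$.
\item The asymptotic rank of $W$ is $r+1$. More precisely, the cubes $[0,N]^{r+1}$ embed quasi-isometrically in $W$ with constants independent of $N$, and every compact subset of every asymptotic cone of $W$ has topological dimension at most $r+1$.
\item The half-space $\R^r\times[0,\infty)$ embeds quasi-isometrically in $W$ if and only if some period group of rank $r$ is weakly Diophantine.
\end{enumerate}
\end{thm}

Fix $o\in W$, and let $\delta(R)$ be the least $\delta$ for which the Kobayashi ball $B(o,R)$ is $\delta$-hyperbolic. The theorem of \cite{ADF} says that $\delta(R)\to\infty$. In fact the growth is as fast as it can be in a metric space.

\begin{cor}\label{cor:linear}
For every Worm there is $c>0$ such that $cR\le\delta(R)\le 2R$ for all large $R$.
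\end{cor}

Moreover, the dimension of the domain puts no bound on the dimension of its quasi-flats.

\begin{cor}\label{cor:C2}
For every $m\geq1$ there is a smoothly bounded, pseudoconvex, complete Kobayashi hyperbolic domain in $\C^2$ that has asymptotic rank $m+1$ and contains a quasi-isometric copy of $\R^m$.
\end{cor}

As in Barrett \cite{Ba} and \cite{ADF}, we compare the Worm with a half-plane bundle. The holonomy of this bundle consists of the dilations by $e^\gamma$, $\gamma\in\Gamma$. Far from the axis of these dilations the bundle unwinds, and it looks like the product of the half-plane with a $\Z^r$-cover of the base. This gives the flats. For the upper bound we follow the general plan of estimating the topological dimension of asymptotic cones (cf.~\cite{Kl,BM}). The main difficulty lies at the edge of the Riemann surfaces in the boundary, where the Worm has infinite type and its profile is an arbitrary flat convex function.

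\section{Asymptotic rank -- Basic definitions}

We refer to \cite{BH} for hyperbolic spaces, $\R$-trees and ultralimits. A map $f$ between metric spaces is a {\sl quasi-isometric embedding} if there are $A\ge 1$, $B\ge 0$ with
\[
A^{-1}d(x,y)-B\le d(f(x),f(y))\le A\,d(x,y)+B\qquad\text{for all }x,y.
\]

\begin{dfn}
Let $(M,d)$ be a metric space, $\omega$ a nonprincipal ultrafilter on $\N$, $o_n\in M$, and $R_n\to+\infty$. The {\sl asymptotic cone} $M_\omega$ is the set of sequences $(p_n)$ with $d(o_n,p_n)=O(R_n)$, equipped with the pseudodistance $\lim_\omega d(p_n,q_n)/R_n$, after points at distance zero are identified. We write $[p_n]$ for the class of $(p_n)$. The {\sl asymptotic rank} of $M$ is the supremum of the integers $m$ such that some asymptotic cone contains a bi-Lipschitz copy of $[0,1]^m$.
\end{dfn}

See \cite{We} for equivalent definitions. When a cone is fixed, statements about sequences are meant for $\omega$-almost every $n$, and limits and the symbols $o(R_n)$, $O(R_n)$ refer to $\omega$. A Lipschitz function $h$ on $M$ induces the Lipschitz function $[p_n]\mapsto\lim\,(h(p_n)-h(o_n))/R_n$. A subset $T\subset M$ induces the closed set $T_\omega=\{[p_n]: p_n\in T\}$.

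Cones of Gromov hyperbolic length spaces are $\R$-trees, and every $0$-hyperbolic space embeds isometrically in an $\R$-tree. Compact subsets of $\R$-trees have topological dimension at most $1$. We also need the following classical facts. A {\sl continuum} is a nonempty compact connected set.

\begin{prop}[{\cite[Chapter 1]{En}}]\label{dim}
Let $Z$ be a compact metric space.
\begin{enumerate}
\item If $Z$ is a countable union of compact sets of dimension $\le d$, then $\dim Z\le d$.
\item If $f:Z\to\R^j$ is continuous, $j\ge0$, and every continuum on which $f$ is constant has dimension $\le d$, then $\dim Z\le j+d$.
\item If there are continuous maps from $Z$ to compact metric spaces of dimension $\le d$ whose fibers have uniformly arbitrarily small diameter, then $\dim Z\le d$.
\item If $\dim Z=2$, then $Z$ contains a two-dimensional continuum that no closed zero-dimensional subset separates.
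\end{enumerate}
\end{prop}

These are the sum theorem, Hurewicz's theorem on dimension-lowering maps (applied to $f$, and to the map from each fiber onto its space of components), the theorem on $\epsilon$-maps, and the Cantor manifold theorem.

\section{Worms and their periods}

We recall the construction of \cite{ADF}. Take compact intervals $I,J$ of positive length with $I\subset J^\circ$. Let $\eta:\R\to[0,\infty)$ be smooth, zero on $I$, real-analytic with $\eta''>0$ off $I$, and such that $\{\eta\le1\}=J$. Let $\theta$ be a harmonic function on an open Riemann surface $Y$. Suppose that $\theta^{-1}(J)$ is compact and nonempty, and that $\partial I\cup\partial J$ contains no critical value of $\theta$.

\begin{dfn}
The {\sl Worm} with these data is the domain, assumed connected,
\[
W=\{(z,w)\in Y\times\C:\rho>0\},\qquad \rho=2\Re(we^{-i\theta(z)})-|w|^2-\eta(\theta(z)).
\]
Its {\sl spine} is $S=\theta^{-1}(I)\times\{0\}\subset\partial W$.
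\end{dfn}

Locally there is a real function $v$ such that $F=v+i\theta$ is holomorphic, and the closed form $dv$ is defined on all of $Y$. We use the following facts from \cite[Section 3]{ADF}. The domain $W$ is relatively compact, smoothly bounded and complete Kobayashi hyperbolic. The function $-e^{-v}\rho$ is a local plurisubharmonic defining function. Every point of $\partial W\setminus S$ has finite type.

The set $\Xin=\theta^{-1}(I^\circ)$ is nonempty by the maximum principle, and it has finitely many components, each smoothly bounded.

\begin{dfn}\label{def:periods}
The {\sl period group} of a component $X$ of $\Xin$ is
\[
\Gamma_X=\Big\{\int_c dv:\ c\text{ a loop in }X\Big\}\subset\R.
\]
It is free abelian of finite rank $r_X$. The {\sl period rank} of $W$ is $r=\max_X r_X$. We fix a basis of $\Gamma_X$ consisting of positive numbers, and write $\|\gamma\|$ for the $\ell^1$ norm of the coordinates of $\gamma$, while $|\gamma|$ is its absolute value as a real number. The group is {\sl weakly Diophantine} if there is $A>0$ such that
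\[
|\gamma|\ge e^{-A\|\gamma\|}\qquad\text{for all }\gamma\in\Gamma_X\setminus\{0\}.
\]
\end{dfn}

Along a boundary circle of $X$, the function $\theta$ is constant and $dF\neq0$. So $dv$ vanishes nowhere along that circle, and therefore $r_X\geq1$. Groups of rank one are weakly Diophantine. The class of $dv$ is, up to sign, the D'Angelo class of the spine discussed in \cite[Section 3]{ADF}.

\begin{rmk}\label{ex}
Consider the genus zero Worms of \cite{ADF}, given by $Y=\C\setminus\{a_1,\dots,a_k\}$ and $\theta=\sum\lambda_j\log|z-a_j|^2$ with $\lambda_j>0$. Choose $I$ so that $I^\circ$ contains all critical values. Then $W\subset\C^2$, the surface $\Xin$ is connected and homotopy equivalent to $Y$, and its period group is $4\pi(\Z\lambda_1+\dots+\Z\lambda_k)$.

For $k=2$ and $(\lambda_1,\lambda_2)=(1,\lambda)$, Theorem \ref{main} separates three cases up to quasi-isometry. The rank is $2$ if $\lambda$ is rational. It is $3$ otherwise, and then a three-dimensional half-space embeds or not according to the Diophantine properties of $\lambda$. Each case occurs for a dense set of $\lambda$.
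\end{rmk}

We write $k_M$ for the Kobayashi distance and $K_M$ for the Kobayashi--Royden metric, with $K_\D=|d\zeta|$ at the origin. Lengths of paths refer to $K_M$, and $k_M$ is the associated length distance \cite{Ro}. On the right half-plane $\HH$,
\begin{equation}\label{H}
\begin{gathered}
\sinh k_\HH(\xi,\xi')=\frac{|\xi-\xi'|}{2\sqrt{\Re\xi\,\Re\xi'}},\\
k_\HH(\xi,\xi')\le L\ \Longrightarrow\ |\xi-\xi'|\le e^{2L}\,\Re\xi .
\end{gathered}
\end{equation}
The letter $C$ denotes constants that depend only on $W$ and on choices made once and for all. We fix a Hermitian metric $|dz|$ on $Y$. Since $\partial W$ is smooth, moving along inner normals gives
\begin{equation}\label{depth}
k_W(o,p)\le C+C|\log\rho(p)|.
\end{equation}

\begin{lem}\label{loc}
We have $|dz|+|dw|\le CK_W$. If $U'\Subset U$ are open in $Y\times\C$, there is $s>0$ such that $f(s\D)\subset U$ for all holomorphic $f:\D\to W$ with $f(0)\in U'$. In particular $K_W\le K_{W\cap U}\le s^{-1}K_W$ on $W\cap U'$.
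\end{lem}

\begin{proof}
Embed the Stein manifold $Y\times\C$ in some $\C^N$. The image of $W$ is bounded, so the Cauchy estimates apply.
\end{proof}

Since $w\ne0$ on $W$, we can use $\xi=e^{i\theta(z)}/w$ as a fiber coordinate. Then
\begin{equation}\label{xi}
W=\{2\Re\xi>1+\eta(\theta)|\xi|^2\}.
\end{equation}
Thus the fibers over $\Xin$ are the half-planes $\Re\xi>1/2$, and $\eta(\theta)<2/|\xi|$ throughout $W$. The function $e^v\xi=e^F/w$ is holomorphic and $\HH$-valued. It is multivalued, but it has a single-valued branch along every disc in $W$. The Schwarz lemma gives
\begin{equation}\label{schwarz}
|d(e^v\xi)|\le 2\Re(e^v\xi)\,K_W .
\end{equation}
As $|dv|\le CK_W$, the functions
\[
h_1=\log\Re\xi,\qquad h_2=\log|\xi|
\]
are Lipschitz on $(W,k_W)$.

\begin{dfn}
Choose a point $z_X$ in each component $X$ of $\Xin$. When $X$ is understood, $\pt{\xi}$ denotes the point over $z_X$ with coordinate $\xi$. We put $\T_X=\{\pt\xi:\Re\xi\ge1\}$, and we call $\T=\bigcup_X\T_X$ the {\sl trunk} of the Worm.
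\end{dfn}

\begin{prop}\label{trunk}
Let $X$ be a component of $\Xin$, and let $\Re\xi,\Re\xi'\geq1$.
\begin{enumerate}
\item For every compact $Q\subset X$, the points of $W$ with $z\in Q$ and $h_1\ge0$ lie at bounded distance from $\T_X$.
\item For every $\gamma\in\Gamma_X$ we have $k_W(\pt\xi,\pt{\xi'})\le C\big(\|\gamma\|+k_\HH(e^\gamma\xi,\xi')\big)$.
\item If $k_W(\pt\xi,\pt{\xi'})<L$ and $\log|\xi|\ge C(L+1)$, then there is $\gamma\in\Gamma_X$ with $\|\gamma\|\le CL$ and $k_\HH(e^\gamma\xi,\xi')\le L$.
\item We have $k_W(\pt\xi,\T\setminus\T_X)\ge C^{-1}\log|\xi|-1$.
\end{enumerate}
\end{prop}

\begin{proof}
Over a relatively compact disc in $X$, the holomorphic graph $e^v\xi=c$ lies in $W$ as soon as $\Re c$ is large. Cover a path in $X$ by finitely many such discs. Transport along this path with $e^v\xi$ kept constant then moves points by a bounded $k_W$-distance, provided that initially $\Re\xi\ge M$, where $M$ depends on the path. Inside a fiber over $X$, going from $x+iy$ to $Mx+iy$ costs at most $\log M$ if $x\ge1$. Together with compactness, this proves (1). Applied to a loop of period $-\gamma_j$, where $\gamma_j>0$ is a basis element, it shows that
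\[
k_W(\pt\xi,\pt{e^{\gamma_j}\xi})\le C\qquad\text{whenever }\Re\xi\ge1.
\]

In (2) we may assume $\gamma\ge0$, exchanging $\xi$ and $\xi'$ if necessary. Write $\gamma$ as a sum of $\|\gamma\|$ terms $\pm\gamma_j$, with the positive ones first. All partial sums are nonnegative, so $k_W(\pt\xi,\pt{e^\gamma\xi})\le C\|\gamma\|$. The set $\{\Re\xi\ge1\}$ is geodesically convex in $\HH$, and on it the Poincar\'e metric of the fiber is at most $2K_\HH$. This proves (2).

Choose a compact interval $I'\subset J$ with $I$ in its interior, such that $I'\setminus I^\circ$ contains no critical value. The component $X'$ of $\theta^{-1}(I')$ containing $X$ is a compact bordered surface that deformation retracts onto $\overline X$. Suppose that $\log|\xi|\ge C(L+1)$ with $C$ large. Along any path of length less than $L$ from $\pt\xi$, the Lipschitz function $h_2$ stays large. So $\eta(\theta)$ stays small, and the path projects into $X'$. This proves (4).

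If the path ends at $\pt{\xi'}$, its projection is a loop of length at most $CL$, with some period $-\gamma\in\Gamma_X$. Each coordinate of $\gamma$ is the integral over this loop of a fixed smooth closed form on $X'$, so $\|\gamma\|\le CL$. Along the path, the branch of $e^v\xi$ that starts at $\xi$ ends at $e^{-\gamma}\xi'$. Now \eqref{schwarz} gives (3).
\end{proof}

\section{Worms contain large flats}

\begin{prop}\label{flats}
Let $X$ be a component of $\Xin$. The half-plane embeds quasi-isometrically in $\T_X$, and so do the cubes $[0,N]^{r_X+1}$, with uniform constants. If $\Gamma_X$ is weakly Diophantine, then so does $\R^{r_X}\times[0,\infty)$.
\end{prop}

\begin{proof}
Write $\Gamma=\Gamma_X$. Fix $\gamma_0\in\Gamma$ with $\gamma_0\ge2$, and $\epsilon_0>0$ with $\epsilon_0|\beta|\le\|\beta\|$ for all $\beta\in\Gamma$. For $0<\epsilon\le\epsilon_0$ put
\[
P_\epsilon=\{(\beta,t)\in\Gamma\times\N:\|\beta\|\le\epsilon t\},\qquad \Phi(\beta,t)=e^{t\gamma_0+\beta}(e^{-t}+i).
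\]
With the distance $\|\beta-\beta'\|+|t-t'|$, the set $P_\epsilon$ is quasi-isometric to a solid cone in $\R^{r_X+1}$. It is therefore quasi-isometric to a half-space, by the map $(\beta,t)\mapsto(\beta,t-\|\beta\|/\epsilon)$. On $P_\epsilon$ we have $\Re\Phi\ge1$ and $\log|\Phi|\ge t$.

Take $(\beta,t),(\beta',t')\in P_{\epsilon_0}$ with $t\ge t'$. Call their images $\Phi,\Phi'$, and set $L=1+k_W(\pt\Phi,\pt{\Phi'})$. Proposition \ref{trunk}(2), with $\gamma=(t'-t)\gamma_0+\beta'-\beta$, gives
\[
L\le 1+C(\|\beta-\beta'\|+|t-t'|).
\]
At $\pt\Phi$ we have $h_2-h_1=t+O(1)$ and $h_2=t\gamma_0+\beta+O(1)$. Hence
\begin{equation}\label{two}
|t-t'|+|\beta-\beta'|\le CL .
\end{equation}
On $\Z\gamma_0$ the quantities $|\cdot|$ and $\|\cdot\|$ are proportional. Restricting to $\beta\in\Z\gamma_0$, we obtain the half-plane.

We claim that there is a constant $C_1$ with the following property. If $\|\beta-\beta'\|>C_1L$, then there is $\alpha\in\Gamma$ with
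\begin{equation}\label{res}
0<\|\alpha\|\le2\|\beta-\beta'\|,\qquad |\alpha|\le e^{-t/2}.
\end{equation}
Indeed, in that case $t>C_1L/(2\epsilon_0)$. For large $C_1$ we therefore have $t\ge8L$, and Proposition \ref{trunk}(3) applies. It provides $\gamma$ with $\|\gamma\|\le CL$ and, by \eqref{H},
\[
|\Phi'-e^\gamma\Phi|\le e^{2L}\,\Re(e^\gamma\Phi).
\]
Put $\alpha=(t'-t)\gamma_0+\beta'-\beta-\gamma$. Taking imaginary parts we find $|e^\alpha-1|\le e^{2L-t}\le e^{-3t/4}$, so $|\alpha|\le e^{-t/2}$. By \eqref{two}, $\|\alpha-(\beta'-\beta)\|\le CL$. This gives the first part of \eqref{res} if $C_1$ is large, and the claim follows.

So $\pt\Phi$ is a quasi-isometric embedding, with fixed constants, on every subset of $P_{\epsilon_0}$ on which \eqref{res} is impossible. One such subset is $\{\|\beta\|\le N,\ t_N\le t\le t_N+N\}$ for $t_N$ large enough, because only finitely many $\alpha$ have $\|\alpha\|\le4N$. This gives the cubes. If $\Gamma$ is weakly Diophantine with constant $A$, another such subset is $P_\epsilon$ with $\epsilon<1/(8A)$, because there \eqref{res} would give $\|\alpha\|\le4\epsilon t$ and hence $|\alpha|>e^{-t/2}$.
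\end{proof}

\section{The trunk at infinity}

\begin{prop}\label{conetrunk}
In every asymptotic cone of $W$, the compact subsets of $(\T_X)_\omega$ have dimension at most $r_X+1$. If $\Gamma_X$ is not weakly Diophantine, there is a cone with constant base point in which they have dimension at most $r_X$.
\end{prop}

\begin{proof}
Let $E\subset(\T_X)_\omega$ be a continuum on which the functions induced by $h_1$ and $h_2$ are constant. By Proposition \ref{dim}(2), the first assertion follows if we show that $\dim E\le r_X-1$.

We represent points of $E$ by sequences $(\xi_n)$ with $\Re\xi_n\ge1$. Fix one of them, $(\xi^0_n)$, and put $\kappa_n=\Re\xi_n^0/|\xi_n^0|$. Every other representative satisfies
\begin{equation}\label{const}
\Re\xi_n=e^{o(R_n)}\Re\xi^0_n,\qquad|\xi_n|=e^{o(R_n)}|\xi^0_n|.
\end{equation}
If $\log\kappa_n=o(R_n)$, then $k_\HH(\xi_n,\xi^0_n)=o(R_n)$ by \eqref{H}, and $E$ is a point. So assume that $\kappa_n\le e^{-bR_n}$ for some $b>0$. In particular $|\xi^0_n|\ge e^{bR_n}$.

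Fix $0<\epsilon<b$. Call a sequence of complex numbers {\sl negligible} if its modulus is at most $\kappa_ne^{\epsilon R_n+o(R_n)}$. Negligible sequences tend to $0$ and form a group. The basis of $\Gamma_X$ identifies it with $\Z^{r_X}\subset\R^{r_X}$. The inclusion $\Gamma_X\subset\R$ extends to a nonzero linear form on $\R^{r_X}$, whose kernel we call $V$. For $\beta_n\in\Gamma_X$ with $\|\beta_n\|=O(R_n)$, let $\bar\beta\in\R^{r_X}$ be the limit of the vectors $\beta_n/R_n$. Then $\bar\beta\in V$ if $|\beta_n|=o(R_n)$. Let $\Lambda\subset V$ be the closure of the subgroup
\[
\{\bar\beta:\ \|\beta_n\|=O(R_n),\ (\beta_n)\text{ is negligible as a real sequence}\}.
\]
The quotient $V/\Lambda$ is a Lie group of dimension at most $r_X-1$. We construct a continuous map $\pi:E\to V/\Lambda$ with small fibers.

Let $(\xi_n),(\xi'_n)$ represent points of $E$ at distance less than $\delta$, where $\delta$ is small in terms of $b$ and $\epsilon$. By Proposition \ref{trunk}(3), \eqref{H} and \eqref{const}, there are $\gamma_n\in\Gamma_X$ with
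\[
\Big|\frac{\xi_n'}{e^{\gamma_n}\xi_n}-1\Big|\le\kappa_ne^{2\delta R_n+o(R_n)},\qquad\|\gamma_n\|\le C\delta R_n.
\]
Using the principal logarithm on $\HH$, we conclude that
\begin{equation}\label{step}
\log\xi_n'-\log\xi_n-\gamma_n\ \text{ is negligible},\qquad\|\bar\gamma\|\le C\delta .
\end{equation}
Any point of $E$ can be reached from the fixed one by finitely many steps of this kind. So for every representative $(\xi_n)$ there are $\beta_n\in\Gamma_X$ such that $\|\beta_n\|=O(R_n)$ and $\log\xi_n-\log\xi_n^0-\beta_n$ is negligible. By \eqref{const}, $\bar\beta\in V$, and its class in $V/\Lambda$ does not depend on the choice of $(\beta_n)$. By \eqref{step}, with $\delta$ arbitrarily small, this class depends only on the point of $E$, and it does so continuously. This defines $\pi$.

Suppose that $(\xi_n)$ and $(\xi_n')$ have the same image, with associated sequences $(\beta_n)$ and $(\beta_n')$. Subtracting a suitable negligible sequence in $\Gamma_X$ from $\beta'_n-\beta_n$, we get $\gamma_n$ such that $\|\gamma_n\|\le\epsilon R_n$ and $\log\xi_n'-\log\xi_n-\gamma_n$ is negligible. Then $|\gamma_n|=o(R_n)$ and
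\[
|e^{\gamma_n}\xi_n-\xi_n'|\le e^{\epsilon R_n+o(R_n)}\Re\xi_n^0 .
\]
By \eqref{H}, $k_\HH(e^{\gamma_n}\xi_n,\xi_n')\le\epsilon R_n+o(R_n)$. Proposition \ref{trunk}(2) now shows that the fibers of $\pi$ have diameter at most $C\epsilon$. As $\epsilon$ is arbitrary, Proposition \ref{dim}(3) gives $\dim E\le r_X-1$.

If $\Gamma_X$ is not weakly Diophantine, then $r_X\ge2$, and there are $\alpha_n\in\Gamma_X\setminus\{0\}$ with $|\alpha_n|<e^{-n^2\|\alpha_n\|}$. Take $o_n=o$ and $R_n=n\|\alpha_n\|$, so that $|\alpha_n|<e^{-nR_n}$. Since $h_2$ is Lipschitz, $\kappa_n\ge1/|\xi^0_n|\ge e^{-O(R_n)}$. Hence $\lfloor sn\rfloor\alpha_n$ is negligible for every $s\in\R$, and $\Lambda$ contains the line spanned by $\lim\alpha_n/\|\alpha_n\|$. The same argument then gives $\dim E\le r_X-2$.
\end{proof}

\section{The edge of the spine}\label{sec:edge}

Fix $z_0\in\partial\Xin$. Adding a constant to $\theta$, with the corresponding rotation of $w$ and translation of $\eta$, we may assume that $F(z_0)=0$. Then $\zeta=F=v+i\theta$ is a coordinate near $z_0$. Choose $0<c_0\le1/4$ such that it covers the disc $|\zeta|<2c_0$ and $\eta(\theta)\le1/2$ there. Over this disc we set
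\[
u=we^{-\zeta},\quad\sigma=we^{-\zeta/2},\quad a=\Re u,\quad\varrho=e^{-v}\rho=2a-|\sigma|^2-e^{-v}\eta(\theta).
\]
On $W$ the function $a$ is comparable to $\varrho+|u|^2+\eta(\theta)$. A subscript $p$ denotes the value at $p$; in particular $\eta_p=\eta(\theta_p)$. We let $U$ be a sufficiently small neighborhood of $(\zeta,u)=(0,0)$, on which $|\zeta|<c_0/2$ and $|\sigma|<1/4$.

The fibers of $W$ are discs of radius comparable to $1$, and $\varrho$ is comparable to the distance to their boundary. Thus
\begin{equation}\label{fiber}
k_W(q,q')\le C\log\Big(2+\frac{|u_q-u_{q'}|}{\min(\varrho_q,\varrho_{q'})}\Big)\qquad\text{if }\zeta_q=\zeta_{q'}.
\end{equation}

Let $g$ be a function on $\R$ with $g''=\eta''+\eta\geq0$. For $p\in W\cap U$ put
\[
G_p(\theta)=g(\theta)-g(\theta_p)-g'(\theta_p)(\theta-\theta_p),
\]
a nonnegative convex function. Define $\tau_p>0$ by
\begin{equation}\label{tau}
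G_p(\theta_p+\tau_p)+G_p(\theta_p-\tau_p)+a_p\tau_p^2=\varrho_p .
\end{equation}
By the implicit function theorem, $\tau$ is smooth. It will measure the size of the complex tangential discs through $p$.

We next write down a holomorphic support function. Put $c_p=(\eta_p+i\eta'(\theta_p))e^{i\theta_p}$. Since $\eta$ is smooth and nonnegative, $\eta'^2\le C\eta$ near $0$, so $|c_p|^2\le C\eta_p$. Define
\[
H_p=2u-2\bar\sigma_p\sigma-c_pe^{-\zeta}+\mathrm{const},\qquad H_p(p)=\varrho_p .
\]
The formula
\[
\eta(\theta)=\eta_p\cos(\theta-\theta_p)+\eta'(\theta_p)\sin(\theta-\theta_p)+\int_{\theta_p}^\theta\sin(\theta-s)g''(s)\,ds
\]
gives the identity
\begin{equation}\label{id}
\varrho=\Re H_p-|\sigma-\sigma_p|^2-e^{-v}\int_{\theta_p}^\theta\sin(\theta-s)g''(s)\,ds .
\end{equation}
The integral lies between $G_p(\theta)/2$ and $G_p(\theta)$. In particular $\Re H_p>0$ on the part of $W$ over $|\zeta|<2c_0$. Since $u=e^{-\zeta/2}\sigma$, we also have
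\begin{equation}\label{Hdiff}
H_p-\varrho_p=2(e^{-\zeta/2}-\bar\sigma_p)(\sigma-\sigma_p)+2\sigma_p(e^{-\zeta/2}-e^{-\zeta_p/2})-c_p(e^{-\zeta}-e^{-\zeta_p}).
\end{equation}
Here $|e^{-\zeta/2}-\bar\sigma_p|\ge1/2$ and $|\sigma_p|^2+|c_p|^2\le Ca_p$. So on each fiber $H_p$ is affine in $u$, with slope of modulus comparable to $1$. Solving \eqref{Hdiff} for $\sigma-\sigma_p$, we obtain
\begin{equation}\label{inner}
\varrho\ge\Re H_p-C\big(|H_p-\varrho_p|^2+a_p|\zeta-\zeta_p|^2+G_p(\theta)\big)
\end{equation}
for all $|\zeta|<2c_0$ and all $u\in\C$.

\begin{lem}\label{lip}
On $W\cap U$ we have $|dH_p|\le C\,\Re H_p\,K_W$, uniformly in $p\in W\cap U$, and
\[
|d\log\varrho|+|d\log\tau|+\frac{|d\zeta|}{\tau}+\frac{|d\sigma|}{\sqrt\varrho}\le CK_W .
\]
\end{lem}

\begin{proof}
Lemma \ref{loc} and the Schwarz lemma give the first estimate. Applied to $u$ instead of $H_p$, they give $|d\log a|\le CK_W$. By \eqref{id}, $d\varrho=\Re\,dH_p$ at $p$, which bounds $d\log\varrho$.

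Let $f:\D\to W$ be holomorphic with $f(0)=p$. A dot will denote the derivative along $f$ at $0$. By Lemma \ref{loc} and Harnack's inequality, $\Re H_p\circ f\le C\varrho_p$ on a disc of fixed radius. By \eqref{id}, on that disc
\[
|\sigma\circ f-\sigma_p|^2+G_p(\theta\circ f)\le C\varrho_p .
\]
Hence $|\dot\sigma|\le C\sqrt{\varrho_p}$. Moreover, for $t>0$,
\begin{equation}\label{onesided}
G_p(\theta_p+t)+G_p(\theta_p-t)\ge\varrho_p/2\quad\Longrightarrow\quad|\dot\zeta|\le Ct .
\end{equation}
Indeed, the convexity of $G_p$ then forces $\pm(\theta\circ f-\theta_p)\le Ct$ for one choice of sign, and we can apply the Schwarz lemma for a half-plane.

On one side of $\theta_p$ we have $g''\ge\eta\ge\eta_p$. So if $\eta_p>0$ we may take $t=\sqrt{\varrho_p/\eta_p}$, and in any case $\eta_p|\dot\zeta|^2\le C\varrho_p$. Differentiating \eqref{Hdiff} gives
\[
\dot H_p=2(e^{-\zeta_p/2}-\bar\sigma_p)\dot\sigma+(c_pe^{-\zeta_p}-u_p)\dot\zeta ,
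\]
whence $|u_p|^2|\dot\zeta|^2\le C\varrho_p$. Since also $|\dot\zeta|\le C$, we get $a_p|\dot\zeta|^2\le C\varrho_p$. By \eqref{tau}, either $a_p\tau_p^2\ge\varrho_p/2$, or \eqref{onesided} applies with $t=\tau_p$. In both cases $|\dot\zeta|\le C\tau_p$.

Finally, \eqref{tau} reads $D(\theta,\tau)+a\tau^2=\varrho$, where $D(\theta,t)=g(\theta+t)+g(\theta-t)-2g(\theta)$. The convexity of $g$ implies $|\partial_\theta D|\le\partial_tD$ and $D\le t\,\partial_tD$ for $t>0$. Implicit differentiation therefore yields
\[
|d\tau|\le|d\theta|+\tau\big(|d\log\varrho|+|d\log a|\big)\le C\tau K_W.\qedhere
\]
\end{proof}

\begin{lem}\label{totrunk}
For $p\in W\cap U$ we have $k_W(p,\T)\le C+C|\log\tau_p|$.
\end{lem}

\begin{proof}
Since $g-\eta$ is convex, \eqref{tau} gives $\eta(\theta_p\pm\tau_p)\le2\eta_p+\varrho_p<C_0a_p$ for a constant $C_0$. The convex set $\Omega=\{|\zeta|<c_0,\ \eta(\theta)<C_0a_p\}$ thus contains the disc of radius $\min(\tau_p,c_0/2)$ about $\zeta_p$. It also contains a fixed disc about a fixed point $\zeta_*\in\Xin$. Hence $k_\Omega(\zeta_p,\zeta_*)\le C+C|\log\tau_p|$.

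Put $u_*=u_p+Ma_p$. If $a_p\le M^{-2}$, then $|u_*|^2\le Ca_p$ with $C$ independent of $M$. So we can fix $M$ large, and then $U$ small, in such a way that $\varrho\ge a_p$ on $\Omega\times\{u_*\}$ and $\Re\xi=e^{-v}\Re u_*/|u_*|^2\ge1$ at $(\zeta_*,u_*)$. The distance from $p$ to $(\zeta_p,u_*)$ is at most $C+C|\log\tau_p|$, by \eqref{fiber} and the inequality $a_p/\varrho_p\le\tau_p^{-2}$. We conclude by moving along $\Omega\times\{u_*\}$ and using Proposition \ref{trunk}(1).
\end{proof}

The next lemma shows that a region in which $\varrho$ and $\tau$ vary little stays close to a single analytic disc. For $p\in W\cap U$ and $N>1$, put $\lambda=N^9\varrho_p$ and consider the rectangle
\[
\Sigma_{p,N}=\Big\{\zeta:\ G_p(\theta)<\lambda,\ \ \max(|v-v_p|,|\theta-\theta_p|)<\min\big(c_0,\sqrt{\lambda/a_p}\big)\Big\}.
\]
We say that $q$ is {\sl $N$-accessible} from $p$ if they are joined by a path in $W\cap U$ of length at most $N$ along which $\varrho/\varrho_p$ and $\tau/\tau_p$ stay in $[1/N,N]$.

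\begin{lem}\label{slice}
There is $N_0$ such that the following holds if $N\ge N_0$ and $\varrho_p,\tau_p\le N^{-18}$. Write $\Sigma=\Sigma_{p,N}$, and let $q,q'$ be $N$-accessible from $p$. Then
\begin{enumerate}
\item $\Sigma$ contains the disc of radius $\tau_q$ about $\zeta_q$;
\item $k_W(q,q')\le k_\Sigma(\zeta_q,\zeta_{q'})+C\log N$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a path from $p$ to $q$ as in the definition, and let $|\zeta-\zeta_q|\le\tau_q$. By Lemma \ref{lip},
\begin{equation}\label{e1}
|\zeta-\zeta_p|\le CN^2\tau_p,\qquad\text{and so}\qquad a_p|\zeta-\zeta_p|^2\le CN^4\varrho_p .
\end{equation}
At any point $y$ of the path, \eqref{tau} gives
\[
\int_{|s-\theta_y|\le\tau_y/2}g''(s)\,ds\le\frac{2\varrho_y}{\tau_y}\le\frac{2N^2\varrho_p}{\tau_p}.
\]
The interval between $\theta_p$ and $\theta_q$ is covered by $CN^3$ intervals of length $\tau_p/N$ centered at such values $\theta_y$. Hence $|g'(\theta_q)-g'(\theta_p)|\le CN^5\varrho_p/\tau_p$, and
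\begin{equation}\label{e2}
G_p(\theta)\le G_q(\theta)+|g'(\theta_q)-g'(\theta_p)|\big(|\theta-\theta_q|+|\theta_q-\theta_p|\big)\le CN^7\varrho_p .
\end{equation}
For large $N$, the estimates \eqref{e1} and \eqref{e2} imply (1).

These estimates hold at every point of the path. As long as $|H_p|\le\lambda$ along the path, we have $|H_p-\varrho_p|^2\le4\lambda^2\le4\varrho_p$, so \eqref{inner} gives $\Re H_p\le CN^7\varrho_p$. Integrating the first estimate of Lemma \ref{lip}, we then get $|H_p|\le CN^8\varrho_p<\lambda$. By continuity $|H_p(q)|\le\lambda$, and likewise $|H_p(q')|\le\lambda$.

Consider the holomorphic graph $\{H_p=M\lambda\}$ over $\Sigma$. By \eqref{inner}, on it $\varrho\ge M\lambda-C(M^2\lambda^2+3\lambda)$. This is at least $\lambda$ if $M$ is a large constant and $N_0$ is large, since $\lambda\le N^{-9}$. So the graph lies in $W$. By \eqref{fiber}, $q$ and $q'$ are within distance $C\log N$ of the points of the graph in their fibers. This proves (2).
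\end{proof}

\section{Away from the trunk and proof of main theorem}

Fix an asymptotic cone $W_\omega$. We first deal with the points of finite type.

\begin{lem}\label{ft}
Suppose that $p_n\to p\in\partial W\setminus S$ and $\rho(p_n)\le e^{-bR_n}$, with $b>0$. For small $\epsilon>0$ the balls $B(p_n,\epsilon R_n)$ shrink to $p$, and they embed with uniform bi-Lipschitz constants in a fixed Gromov hyperbolic length space.
\end{lem}

\begin{proof}
We use a standard cutoff. In a coordinate ball about $p$, let $\chi\ge0$ be smooth, zero exactly on a smaller closed ball that misses $S$, and strictly plurisubharmonic elsewhere. For large generic $M$, the set $\{-e^{-v}\rho+M\chi<0\}$ is relatively compact in the coordinate ball and, by Sard's theorem, smoothly bounded. Its boundary is strongly pseudoconvex where $\chi>0$, and it agrees with $\partial W$ to infinite order where $\chi=0$. One of its components is therefore a bounded pseudoconvex domain $W'\subset W$ of finite type that coincides with $W$ near $p$.

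By \cite[Theorem 1.1]{Fi}, smoothly bounded pseudoconvex domains of finite type in $\C^2$, such as $W'$, are Gromov hyperbolic. By Lemma \ref{loc}, $K_W\le K_{W'}\le CK_W$ near $p$. Catlin's estimate \cite{Ca} implies that near $p$, for some $m$,
\[
\frac{|d\rho|}{\rho}+\frac{|dz|+|dw|}{\rho^{1/m}}\le CK_{W'}.
\]
So for small $\epsilon$, a path in $W$ of length at most $3\epsilon R_n$ from $p_n$ stays in $\{\rho\le e^{-bR_n/2}\}$, and its Euclidean length tends to $0$ uniformly. It follows that $k_W\le k_{W'}\le Ck_W$ on $B(p_n,\epsilon R_n)$.
\end{proof}

\begin{prop}\label{off}
Every point of $W_\omega\setminus\T_\omega$ has a neighborhood whose compact subsets have dimension at most $2$.
\end{prop}

\begin{proof}
Let $x=[p_n]\notin\T_\omega$, so that $k_W(p_n,\T)\ge bR_n$ for some $b>0$. We shall decrease $b$ finitely many times. By \eqref{depth} we may assume $\rho(p_n)\le e^{-bR_n}$. Let $p=\lim p_n\in\partial W$. If $p\notin S$, Lemma \ref{ft} shows that a ball about $x$ embeds in an $\R$-tree.

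Suppose next that $p=(z_0,0)$ with $z_0\in\Xin$. By Proposition \ref{trunk}(1), a point near $p$ with $\Re\xi\geq 1$ is at bounded distance from $\T$. Moving in the fiber, we see that $2\Re\xi(p_n)-1\le e^{-bR_n}$ after decreasing $b$. Take discs $\Delta'\Subset\Delta\Subset\Xin$ about $z_0$. In the holomorphic coordinates $(z,e^v\xi)$, the part of $W$ over $\Delta$ is $\{2\Re(e^v\xi)>e^v\}$. It is invariant under imaginary translations of the second coordinate. By Lemma \ref{loc}, these translations change $K_W$ over $\Delta'$ by at most a fixed factor.

Translate $p_n$ to the point $p_n'$ at which $\xi$ is real. Then $p_n'\to(z_0,2e^{i\theta(z_0)})\notin S$ and $\rho(p_n')\le4e^{-bR_n}$, so Lemma \ref{ft} applies to $(p_n')$. In particular, paths of length $\epsilon R_n$ from $p_n'$ stay over a compact subset of $\Delta'$ if $\epsilon$ is small. Translating paths in both directions shows that, for smaller $\epsilon$, the translation is uniformly bi-Lipschitz on $B(p_n,\epsilon R_n)$. Again a ball about $x$ embeds in an $\R$-tree.

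There remains the case $p=(z_0,0)$ with $z_0\in\partial\Xin$. We use the notation of Section \ref{sec:edge}. By Lemma \ref{totrunk} we may assume $\varrho_{p_n},\tau_{p_n}\le e^{-bR_n}$. By Lemma \ref{lip} there is $\epsilon_1>0$ such that paths of length at most $3\epsilon_1R_n$ from $p_n$ stay in $U$ and satisfy $\varrho,\tau\le e^{-bR_n/2}$; indeed their Euclidean length in the coordinates $(\zeta,\sigma)$ tends to $0$. Thus $\log\varrho$ and $\log\tau$, normalized at $p_n$, induce Lipschitz functions $\varrho_\omega,\tau_\omega$ on $\mathcal B=B(x,\epsilon_1)$.

Let $E\subset\mathcal B$ be a continuum on which $\varrho_\omega$ and $\tau_\omega$ are constant, and fix $e=[q_n]\in E$. For $0<\delta<\epsilon_1$, any $[q_n']\in E$ is reached from $e$ by a finite chain in $E$ with steps shorter than $\delta$. So every point of $B(q'_n,\delta R_n)$ is joined to $q_n$ by a path in $W\cap U$ of length $O(R_n)$ along which
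\begin{equation}\label{chain}
|\log(\varrho/\varrho_{q_n})|+|\log(\tau/\tau_{q_n})|\le C\delta R_n .
\end{equation}
The constant $C$ does not depend on $\delta$.

\smallskip
{\sl Step 1: $\dim E\le1$.} Fix $0<\epsilon<b/36$, and put $N_n=e^{\epsilon R_n}$ and $\Sigma_n=\Sigma_{q_n,N_n}$. Choose $\delta$ with $C\delta<\epsilon$ in \eqref{chain}. Then for each $[q_n']\in E$, all points of $B(q_n',\delta R_n)$ are $N_n$-accessible from $q_n$. By Lemmas \ref{slice}(1) and \ref{lip}, on this ball
\[
\zeta^*K_{\Sigma_n}\le|d\zeta|/\tau\le CK_W .
\]
Hence $\pi([q_n'])=[\zeta_{q_n'}]$ defines a locally Lipschitz map from $E$ to the ultralimit of the spaces $(\Sigma_n,k_{\Sigma_n}/R_n)$, based at $\zeta_{q_n}$. This ultralimit is an $\R$-tree, since each $\Sigma_n$ is isometric to the Poincar\'e disc. By Lemma \ref{slice}(2), the fibers of $\pi$ have diameter at most $C\epsilon$. Proposition \ref{dim}(3) gives $\dim E\le1$.

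\smallskip
{\sl Step 2: if $e$ is not a local maximum point of $\tau_\omega$, then $E=\{e\}$.} Keep $\epsilon$, $\delta$, $\Sigma_n$ and $\pi$ as above. There is a point within distance $\delta$ of $e$ at which $\tau_\omega$ is larger. By Lemma \ref{slice}(1), the rectangle $\Sigma_n$ then contains a disc of radius $\tau_{q_n}e^{cR_n}$ for some $c>0$.

Let $[q_n']\in E$. The points $\zeta_{q_n}$ and $\zeta_{q_n'}$ are at distance at least $d_n=\min(\tau_{q_n},\tau_{q_n'})=\tau_{q_n}e^{o(R_n)}$ from $\partial\Sigma_n$. Using \eqref{chain} with arbitrarily fine chains, together with $|d\zeta|\le C\tau K_W$, we find
\[
s_n:=d_n+|\zeta_{q_n}-\zeta_{q_n'}|=\tau_{q_n}e^{o(R_n)}.
\]
So $s_n$ is less than the inradius of $\Sigma_n$. Join each of the two points by a segment to the nearest point of the inner rectangle $\{\mathrm{dist}(\cdot,\partial\Sigma_n)\ge s_n\}$, and join the two new points by a segment. The three segments have length at most $2s_n$, and the distance to $\partial\Sigma_n$ is concave along them. Therefore
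\[
k_{\Sigma_n}(\zeta_{q_n},\zeta_{q_n'})\le C\log(2+s_n/d_n)=o(R_n).
\]
Thus $\pi$ is constant and $\operatorname{diam}E\le C\epsilon$. Since $\epsilon$ is arbitrary, $E=\{e\}$.

\smallskip
{\sl Step 3: conclusion.} By Proposition \ref{dim}(2), it suffices to show that a compact set $Z\subset\mathcal B$ on which $\varrho_\omega$ is constant has dimension at most $1$. By Step 1 and the same proposition, $\dim Z\le2$. Suppose that equality holds, and let $Z'\subset Z$ be a continuum as in Proposition \ref{dim}(4). By Step 1, $\tau_\omega(Z')$ is a nondegenerate interval. For each $s$ in its interior, the set $Z'\cap\{\tau_\omega=s\}$ separates $Z'$. So it has positive dimension, and it contains a continuum with more than one point. By Step 2, $s$ is a local maximum value of $\tau_\omega|_{Z'}$. But a function on a space with a countable base has only countably many local maximum values, because each is its maximum on some basic open set. This contradiction ends the proof.
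\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{flats} contains (1), the existence of the cubes in (2), and the ``if'' part of (3). The cubes give a bi-Lipschitz copy of $[0,1]^{r+1}$ in an asymptotic cone.

Let $Z$ be a compact subset of any cone $W_\omega$. It is the union of the finitely many compact sets $Z\cap(\T_X)_\omega$ and, by Proposition \ref{off}, of countably many compact sets of dimension at most $2$. By Propositions \ref{conetrunk} and \ref{dim}(1), $\dim Z\le\max(2,r+1)=r+1$. This proves (2).

For the ``only if'' part of (3) we may assume $r\ge2$. Let $\Psi$ be a quasi-isometric embedding of $P=\R^r\times[0,\infty)$ in $W$. In every cone with constant base point, it induces a bi-Lipschitz embedding of $P$. Since $r+1\ge3$, the image lies in $\T_\omega$ by Proposition \ref{off}. As this holds for all scales $R_n$, we get $k_W(\Psi(y),\T)=o(|y|)$ as $y\to\infty$.

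For large $|y|$, choose $X$ and $\pt\xi\in\T_X$ at distance $o(|y|)$ from $\Psi(y)$. Proposition \ref{trunk}(2) gives $k_W(o,\pt\xi)\le C+C\log|\xi|$, so $\log|\xi|$ is at least a positive multiple of $|y|$. By Proposition \ref{trunk}(4), the same is true of the distance from $\Psi(y)$ to $\T\setminus\T_X$. Thus $X$ does not change when $y$ moves by at most $1$. The complement of a ball about the origin in $P$ is connected, so $X$ is the same for all large $y$. Hence $(\T_X)_\omega$ contains an $(r+1)$-cube in every cone with constant base point. By Proposition \ref{conetrunk}, $r_X=r$ and $\Gamma_X$ is weakly Diophantine.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:linear}]
Gromov products in $B(o,R)$ lie between $0$ and $2R$, so $\delta(R)\le2R$. Suppose that $\delta(R_n)/R_n\to0$ for some $R_n\to\infty$. In the cone with scales $R_n$ and base point $o$, the open unit ball is then $0$-hyperbolic, so it embeds in an $\R$-tree. But it contains a square, by Theorem \ref{main}(1).
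\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C2}]
In Remark \ref{ex} take $k=m$ and $\lambda_j=2^{j/m}$ for $1\le j\le m$. These algebraic numbers are linearly independent over $\Q$, so $r=m$. By Liouville's inequality the period group is weakly Diophantine. Parts (2) and (3) of Theorem \ref{main} now apply.
\end{proof}

\end{document}
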